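# Extent of the inviscid regime of the one-dimensional Kardar-Parisi-Zhang–Burgers equation from rigorous variational bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** At small viscosity, the one-dimensional Kardar-Parisi-Zhang (KPZ) equation with an ultraviolet cutoff $\Lambda$ displays an inviscid Burgers (IB) regime, with dynamical exponent $z=1$. The extent of this regime has so far been obtained from simulations and from approximate renormalisation group flows. We determine it without approximation for a family of energy-conserving lattice regularisations, which includes the standard one. We prove matching upper and lower bounds on the relaxation rate, uniform in the system size and in the viscosity, zero viscosity included. At large dimensionless coupling $\hat g$, they show that $z=1$ holds from the cutoff scale down to momenta of order $\Lambda\hat g^{-1/2}$, and no further. Below this scale lies a diffusive regime, in which the viscosity is enhanced by a factor of order $\hat g$, so that KPZ scaling can only set in at momenta of order $\Lambda/\hat g$. The IB regime is carried by sound waves of velocity and energy. For wide enough stencils, we prove that its scaling function is close to a cosine and has a negative dip.

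## 1 Introduction

The Burgers equation with thermal noise [1] is among the simplest models of a fluctuating fluid. It is equivalent to the KPZ equation [2] for a growing interface,
$$
\partial_t h=\nu\,\partial_x^2h+\frac\lambda2(\partial_xh)^2+\sqrt D\,\eta ,\qquad \langle\eta(t,x)\eta(t',x')\rangle=2\delta(t-t')\delta(x-x'), \tag{1}
$$
through $v=-\lambda\partial_xh$. In the continuum, a mode of momentum $p$ relaxes at a rate proportional to $p^z$. The exponent is the KPZ value $z=3/2$ at small $p$ and the Edwards-Wilkinson (EW) value $z=2$ at large $p$. A cutoff $\Lambda$ introduces the dimensionless coupling $\hat g=\lambda^2D/(\nu^3\Lambda)$ and the thermal velocity $U=(\lambda^2D\Lambda/\nu)^{1/2}$.

A third behaviour appears when $\nu\to0$ at fixed $U$. Majda and Timofeyev [3] observed $z=1$ in truncations of the inviscid Burgers equation, and it was later found in the KPZ equation at small or vanishing viscosity [4,5]. Cartes et al. [4] stressed that exact energy conservation is needed to observe it, and expected it in conservative finite-difference schemes. Within the functional renormalisation group (FRG), this scaling was attributed to a new fixed point, the IB one [6,7]. The value $z=1$ then follows from a large-momentum expansion at the fixed point.

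Gosteva, Wschebor and Canet [8] coupled two approximations of the FRG flow and integrated them numerically over all momenta. They found an IB region adjoining the KPZ one, with a width growing roughly linearly for $100\le\hat g\le800$. Later FRG work found KPZ, EW and IB regimes in the Kuramoto-Sivashinsky equation [9]. On the rigorous side, Sasamoto and Spohn [10] proved superdiffusive bounds for the lattice KPZ equation at fixed coupling and long times. To our knowledge, neither the existence nor the extent of the $z=1$ regime has been proved.

In this work we prove both on the lattice. For $\hat g\gg1$, the relaxation rate $\Gamma(p)$ behaves as follows, up to constant factors independent of $\hat g$ and of the system size.

| Momentum | $\Gamma(p)$ | $z$ |
|---|---|---|
| $\Lambda\hat g^{-1/2}\lesssim p\lesssim\Lambda$ | $Up$ | $1$ |
| $\Lambda/\hat g\lesssim p\lesssim\Lambda\hat g^{-1/2}$ | $\hat g\nu p^2$ | $2$ |
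| $p\lesssim\Lambda/\hat g$ | between $\hat g\nu p^2$ and $\hat g\nu p^2(\Lambda/\hat gp)^{2/3}$ | bounds only |

Our tools have known origins. The variational approach to the resolvent is that of Refs. [10–12]. Bounding transport by the overlap of a current with a conserved quantity goes back to Mazur [13], and products of two conserved densities were used for this purpose by Prosen [14]. The crossover from sound to diffusion caused by a weakly broken conservation law is familiar in hydrodynamics [15]. The new point is that this mechanism governs the IB regime, and that it can be controlled from both sides, uniformly in the viscosity and with no ergodicity assumption.

Sec. 2 introduces the model and the variational formalism. Sec. 3 constructs the test functions, which are the technical core of the paper. Sec. 4 derives the scaling regimes, the shape of the correlation function and the width of the IB regime.

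## 2 Variational formalism

### 2.1 Lattice equation

We take a ring of $N$ sites with spacing $1/\Lambda$. We measure lengths in units of $1/\Lambda$, times in units of $6/(U\Lambda)$, and set $v=Uu$. The Burgers flux becomes $3u^2$ and the viscosity becomes
$$
\varepsilon=6\,\hat g^{-1/2}.
$$
The lattice equation is
$$
du_x=-\sum_{r=1}^R\frac{a_r}{r}\,(w^r_x-w^r_{x-r})\,dt+\varepsilon(u_{x+1}-2u_x+u_{x-1})\,dt+\sqrt{2\varepsilon}\,(dW_x-dW_{x-1}), \tag{2}
$$
where $w^r_x=u_x^2+u_xu_{x+r}+u_{x+r}^2$ and the $W_x$ are independent Brownian motions. The weights satisfy $a_r\ge0$, $a_1>0$ and $\sum_ra_r=1$.

The choice $R=1$ is the standard discretisation [10,16]. Larger $R$ gives the same skew-symmetric form of the non-linearity with a wider central difference. We set
$$
\rho=\sum_r a_r^2\le1 ,
$$
with equality only for the nearest-neighbour scheme. Every $\varepsilon\ge0$ is allowed, and $\varepsilon=0$ is the deterministic inviscid equation.

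The generator is $L=S+A$. Here $A=\sum_r(a_r/r)A^r$ is the non-linear drift and $S$ is the Ornstein-Uhlenbeck part. The drift $A$ is divergence free and conserves $\sum_xu_x^2$. Hence solutions do not explode, and the measure under which the $u_x$ are independent standard Gaussians is stationary [10]. We work in this state, with $\langle F,G\rangle=\mathbb E[\bar FG]$.

The semigroup $e^{tL}$ is a contraction on $L^2$, and its adjoint is the semigroup of (2) with the opposite non-linearity. By Itô's formula, polynomials belong to the domains of $L$ and $L^*$. On polynomials, $S$ is symmetric, $A$ is antisymmetric, and $L^*=S-A$.

Throughout, $p\in(2\pi/N)\mathbb Z$ and $0<p\le p_0$, where $p_0$ is a small constant. In particular $N\ge2\pi/p_0$ is large compared with $R$. The positive constants $p_0,c,K$, and those implied by $O(\cdot)$ and $\asymp$, depend only on the weights $a_r$. The value of $K$ may change from line to line.

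### 2.2 Velocity and energy modes

Introduce the Wick polynomials
$$
e_x=u_x^2-1,\qquad b^r_x=u_xu_{x+r},\qquad T^r_x=2(e_xu_{x+r}+u_xe_{x+r}).
$$
Direct calculation gives two local conservation laws,
$$
\begin{aligned}
A^ru_x&=-(w^r_x-w^r_{x-r}), & w^r_x&=2+e_x+e_{x+r}+b^r_x,\\
A^re_x&=-(J^r_x-J^r_{x-r}), & J^r_x&=2(u_x+u_{x+r})+T^r_x .
\end{aligned} \tag{3}
$$
Thus the current of the velocity contains the energy, and the current of the energy contains the velocity.

Write $f[p]=N^{-1/2}\sum_xe^{-ipx}f_x$, and define the unit vectors $\mathsf u=u[p]$ and $\mathsf e=e[p]/\sqrt2$. Then (3) becomes
$$
A\mathsf u=-i\Omega\,\mathsf e-B,\qquad A\mathsf e=-i\Omega\,\mathsf u-\Theta, \tag{4}
$$
where, with $c_r=(a_r/r)(1-e^{-irp})$,
$$
\Omega=\sqrt8\sum_r\frac{a_r}r\sin rp,\qquad B=\sum_rc_r\,b^r[p],\qquad \Theta=\frac1{\sqrt2}\sum_rc_r\,T^r[p].
$$
The vectors $\mathsf u$, $\mathsf e$, $b^r[p]$ and $T^r[p]$ are mutually orthogonal, with $\|b^r[p]\|^2=1$ and $\|T^r[p]\|^2=16$. Since $|c_r|\le a_rp$,
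$$
\sqrt8\,p\,(1-Kp^2)\le\Omega\le\sqrt8\,p,\qquad \|B\|^2\le\rho p^2,\qquad\|\Theta\|^2\le8\rho p^2. \tag{5}
$$

The operator $S$ multiplies the Wick product $:\!u[k_1]\cdots u[k_n]\!:$ by $-\varepsilon\sum_j\omega(k_j)$, where $\omega(k)=4\sin^2(k/2)$. So $0\le-S\le4n\varepsilon$ on polynomials of degree at most $n$. Using also $Se_x=\varepsilon(2b^1_x+2b^1_{x-1}-4e_x)$, we have
$$
S\mathsf u=-\varepsilon\omega(p)\,\mathsf u,\qquad\langle\mathsf e,S\mathsf e\rangle=-4\varepsilon. \tag{6}
$$

As a heuristic guide only, one may keep just the two modes $\mathsf u$ and $\mathsf e$. This gives a damped oscillator, which propagates for $p\gg\varepsilon$ and diffuses with coefficient of order $1/\varepsilon$ for $p\ll\varepsilon$. The discarded terms $B$ and $\Theta$ are as large as $\Omega$, so the task is to control them.

### 2.3 Self-energy and variational bounds

The normalised correlation function is $C(p,t)=\langle\mathsf u,e^{tL}\mathsf u\rangle$. It is real, because (2) is invariant in law under $u_x\to-u_{-x}$. By stationarity, $C(p,t)=\int e^{i\varpi t}m_p(d\varpi)$ for a symmetric probability measure $m_p$. For $s>0$, we define the self-energy $\Sigma$ by
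$$
\hat C(p,s)=\int_0^\infty e^{-st}C(p,t)\,dt=\int\frac{s\,m_p(d\varpi)}{s^2+\varpi^2}=\frac1{s+\Sigma(p,s)} .
$$
The relaxation rate is
$$
\Gamma(p)=\inf\{s>0:\ s\hat C(p,s)\ge1/2\}.
$$
For a Lorentzian line, $\Gamma$ is exactly the half-frequency used in Ref. [8]. For $C=\cos\Omega t$, it equals $\Omega$. Unlike the half-frequency, it does not require $m_p$ to have a density. The function $s\hat C$ is strictly increasing unless $m_p=\delta_0$, so
$$
\Sigma(p,s)\le s\ \Rightarrow\ \Gamma(p)\le s,\qquad\qquad\Sigma(p,s)\ge s\ \Rightarrow\ \Gamma(p)\ge s. \tag{7}
$$

Let $\|F\|_\pm^2=\langle F,(s-S)^{\pm1}F\rangle$, and let $Q$ be the projection onto the orthogonal complement of $\mathsf u$. The next lemma is a form of the standard variational principle [11,12]. We give a proof that uses only polynomials.

**Lemma 1.** For every non-zero polynomial $G$,
$$
\Sigma(p,s)\ge\varepsilon\omega(p)+\frac{|\langle\mathsf u,AG\rangle|^2}{\|G\|_+^2+\|QAG\|_-^2}. \tag{8}
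$$
For every polynomial $G$ orthogonal to $\mathsf u$,
$$
\Sigma(p,s)\le\varepsilon\omega(p)+\|G\|_+^2+\|A\mathsf u+AG\|_-^2. \tag{9}
$$

*Proof.* Let $X=(s-L)^{-1}\mathsf u$, so that $\hat C=\langle\mathsf u,X\rangle$. For a polynomial $H$, the contraction property gives $\operatorname{Re}\langle X-H,(s-L)(X-H)\rangle\ge0$, that is,
$$
\hat C-\operatorname{Re}\langle\mathsf u,H\rangle-\operatorname{Re}\langle X,(s-L)H\rangle+\|H\|_+^2\ge0. \tag{10}
$$
Moreover $\langle X,(s-L^*)H'\rangle=\langle\mathsf u,H'\rangle$ for every polynomial $H'$. Note that $(s-S)^{-1}$ preserves polynomials, and that $\operatorname{Re}\langle F,AF\rangle=0$ for every polynomial $F$.

First take $Y=(s-S)^{-1}(\mathsf u+AG)$, $H=Y+G$ and $H'=Y-G$. Then $(s-L)H+(s-L^*)H'=2\mathsf u$, and (10) gives
$$
\hat C\le\|H\|_+^2-2\operatorname{Re}\langle\mathsf u,G\rangle=\|\mathsf u+AG\|_-^2+\|G\|_+^2 .
$$
Replace $G$ by a complex multiple of itself and minimise. Since $\mathsf u$ is an eigenvector of $S$, this yields (8).

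Next take a polynomial $F$, and set $Y=(s-S)^{-1}AF$, $H=F+Y$ and $H'=F-Y$. Then $(s-L)H=(s-L^*)H'$, and (10) gives
$$
\hat C\ge2\operatorname{Re}\langle\mathsf u,F\rangle-\|F\|_+^2-\|AF\|_-^2 .
$$
Maximising over multiples of $F=\mathsf u+G$ yields (9). ∎

## 3 Test functions for the self-energy

### 3.1 Lower bound

**Proposition 2.** There is a constant $\beta<8$ such that, for all $s>0$ and $\varepsilon\ge0$,
$$
\Sigma(p,s)\ge\varepsilon\omega(p)+\frac{8p^2(1-Kp)}{s+4\varepsilon+\beta p^2/s}. \tag{11}
$$

*Proof.* Take $G=\mathsf e$ in (8). By (4)–(6),
$$
|\langle\mathsf u,AG\rangle|=\Omega,\qquad \|G\|_+^2=s+4\varepsilon,\qquad \|QAG\|_-^2\le8\rho p^2/s .
$$
This gives (11) with $\beta=8\rho$, which settles the case $\rho<1$.

The nearest-neighbour scheme is exactly borderline, and we gain a margin by correcting $\mathsf e$. For a local polynomial $f$, let $\|f\|_0^2=N^{-1}\operatorname{Var}(\sum_xf_x)$. This does not depend on $N$ once $N$ is large, and $\|f[p]\|^2=\|f\|_0^2+O(p)$. The operator $A$ is antisymmetric for the associated scalar product.

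Write $T=T^1$. On a configuration whose only non-zero entries are $u_0=y$ and $u_1=y'$, one finds
$$
\sum_xAT_x=6yy'(y^2-y'^2).
$$
So $\sum_xAT_x$ is not constant, and $\|AT\|_0>0$. For $f=-\theta AT$ with a fixed small $\theta>0$, it follows that
$$
\|T-Af\|_0^2=16-2\theta\|AT\|_0^2+\theta^2\|A^2T\|_0^2<16 .
$$

Now take $G=\mathsf e+c_1f[p]/\sqrt2$, for which
$$
AG=-i\Omega\,\mathsf u-\frac{c_1}{\sqrt2}\,(T-Af)[p].
$$
Since $\langle\mathsf u,Af[p]\rangle=-\langle A\mathsf u,f[p]\rangle=O(p)$, we have $|\langle\mathsf u,AG\rangle|=\Omega+O(p^2)$. The polynomial $f$ has degree four, so $\|f[p]\|_+^2\le K(s+\varepsilon)$ and $\|G\|_+^2\le(1+Kp)(s+4\varepsilon)$. Finally,
$$
\|QAG\|_-^2\le\frac{p^2}{2s}\big(\|T-Af\|_0^2+Kp\big).
$$
For $p_0$ small, (8) gives (11) with any fixed $\beta$ strictly between $\frac12\|T-Af\|_0^2$ and $8$. ∎

### 3.2 Upper bound

Let $\nu_*=\max(\varepsilon,1/\varepsilon)$, with $\nu_*=\infty$ when $\varepsilon=0$.

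**Proposition 3.** For all $s>0$ and $\varepsilon\ge0$,
$$
\Sigma(p,s)\le\varepsilon p^2+(8+\rho)\,p^2/s. \tag{12}
$$
If $\varepsilon>0$ and $s\ge\nu_*p^2/3$, then also
$$
\Sigma(p,s)\le Kp^2\big(\nu_*+(\nu_*s)^{-1/2}\big). \tag{13}
$$

*Proof.* The bound (12) is (9) with $G=0$, together with (4) and (5).

For (13) we use Fourier kernels. We say that $F$ has degree $n$ and kernel $\kappa$ if
$$
F=N^{-(n-1)/2}\sum_{k_1+\dots+k_n=p}\kappa(k)\,:\!u[k_1]\cdots u[k_n]\!:,
$$
where $k_j\in(-\pi,\pi]$ and the constraint holds modulo $2\pi$. For example, $N^{-1/2}\sum_xe^{-ipx}:\!u_{x+y_1}\cdots u_{x+y_n}\!:$ has kernel $\exp(i\sum_jk_jy_j)$. Wick's theorem gives
$$
\|F\|_-^2\le\frac{n!}{N^{n-1}}\sum_{k_1+\dots+k_n=p}\frac{|\kappa(k)|^2}{s+\varepsilon\sum_j\omega(k_j)}, \tag{14}
$$
with equality for symmetric kernels. We use repeatedly that $\omega(k)\ge4k^2/\pi^2$.

For $n=2$, write $|k|=|k_1|+|k_2|$, so that $p\le|k|$. By (4), $A\mathsf u$ has degree two. Its kernel is bounded by $3p$ and equals
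$$
-i\Omega/\sqrt2-\sum_rc_re^{irk_2}=-ip\,\big(3+O(|k|)\big). \tag{15}
$$

*Case $\varepsilon\ge1$.* Take $G=0$. Separating the term $k_1=0$ in (14) and comparing the others with an integral,
$$
\|A\mathsf u\|_-^2\le Kp^2\big((Ns)^{-1}+(\varepsilon s)^{-1/2}\big).
$$
Since $2\pi/N\le p\le(3s/\varepsilon)^{1/2}$, the second term controls the first, and (13) follows.

*Case $\varepsilon<1$ and $s\ge\varepsilon$.* Here (13) follows from (12).

*Case $\varepsilon<1$ and $p^2/(3\varepsilon)\le s<\varepsilon$.* This is the main case. We look for a function whose time derivative cancels the long-wavelength part of $A\mathsf u$. Let $\ell=\lfloor(\varepsilon s)^{-1/2}\rfloor\ge1$. Then $p\ell\le\sqrt3$, and so $\ell<N/3$. Define
$$
\chi(y)=\operatorname{sgn}(y)\Big(1-\frac{|y|}\ell\Big)_+,\qquad Z=N^{-1/2}\sum_{x,y}e^{-ipx}\chi(y)\,u_xe_{x+y}.
$$
As $\chi(0)=0$, the function $Z$ has Wick degree three and is orthogonal to $\mathsf u$. Also $\|Z\|^2=2\sum_y\chi(y)^2\le4\ell$, so
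$$
\|Z\|_+^2\le(s+12\varepsilon)\,4\ell\le K\varepsilon\ell. \tag{16}
$$

Using (3) and summing by parts,
$$
A^rZ=N^{-1/2}\sum_{x,y}e^{-ipx}\Big[\xi_r(y)\,(w^r_x-2)\,e_{x+y}+\psi_r(y)\,u_xJ^r_{x+y}\Big],
$$
where
$$
\xi_r(y)=e^{-irp}\chi(y-r)-\chi(y),\qquad\psi_r(y)=\chi(y+r)-\chi(y).
$$
The total variation of $\chi$ is at most $4$ and $p\sum_y|\chi(y)|\le\sqrt3$. Hence $\sum_y(|\xi_r(y)|+|\psi_r(y)|)\le K$.

We now Wick-order the products. Constants drop out because $p\neq0$, and three kinds of terms remain.

(a) *Degree four.* These terms have a kernel bounded by $K$. By (14), their squared $\|\cdot\|_-$ norm is at most
$$
\frac K{\varepsilon N^3}\sum_{k_1+\dots+k_4=p}\frac1{\sum_j\omega(k_j)}\le\frac K\varepsilon .
$$
Indeed, the term $k_1=k_2=k_3=0$ is controlled by $p\ge2\pi/N$. The others are controlled by $N^{-1}\sum|n|^{-2}\le K$, where the sum runs over the non-zero $n\in\mathbb Z^3$ with $|n|_\infty\le N/2$.

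(b) *Single contractions.* These occur in $(w^r_x-2)e_{x+y}$ for $y=0,r$, and in $u_xT^r_{x+y}$ for $y=0,-r$. The corresponding coefficients are
$$
\xi_r(0)=-e^{-irp}\chi(r),\qquad \xi_r(r)=-\chi(r),\qquad \psi_r(0)=\psi_r(-r)=\chi(r).
$$
Their contribution to the square bracket is therefore
$$
\chi(r)\Big[-e^{-irp}(4e_x+2b^r_x)-(4e_{x+r}+2b^r_x)+(4b^r_x+2e_{x+r})+(2e_{x-r}+4b^r_{x-r})\Big].
$$
At zero momentum the coefficients add up to $-6-6+6+6=0$. The kernel is thus $O(|k|)$.

(c) *The linear part of $J^r$.* It contributes $2\psi_r(y):\!u_x(u_{x+y}+u_{x+y+r})\!:$. We have $\psi_r(y)=\sum_{j=0}^{r-1}\psi_1(y+j)$ and
$$
\psi_1(y)=\delta_{y,0}+\delta_{y,-1}-\ell^{-1}\mathbf 1_{-\ell\le y<\ell}.
$$
Set $M(q)=\ell^{-1}\sum_{y=-\ell}^{\ell-1}e^{iqy}$. The kernel is
$$
2(1+e^{irk_2})\Big(\sum_{j=0}^{r-1}e^{-ijk_2}\Big)\big(1+e^{-ik_2}-M(k_2)\big)=8r+O\big(|k|+|M(k_2)|\big).
$$

Summing (b) and (c) with the weights $a_r/r$, the degree-two part of $AZ$ has kernel $8+O(|k|+|M(k_2)|)$. Choose $G=(3ip/8)Z$. By (15) the leading terms cancel, and the degree-two part of $A\mathsf u+AG$ has kernel $p\,O(|k|+|M(k_2)|)$.

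Parseval's identity gives $N^{-1}\sum_q|M(q)|^2=2/\ell$. So (14) and (a) yield
$$
\|A\mathsf u+AG\|_-^2\le Kp^2\Big(\frac1\varepsilon+\frac1{\ell s}\Big).
$$
Together with (9) and (16),
$$
\Sigma(p,s)\le Kp^2\Big(\frac1\varepsilon+\varepsilon\ell+\frac1{\ell s}\Big)\le Kp^2\Big(\frac1\varepsilon+\sqrt{\frac\varepsilon s}\Big),
$$
which is (13). ∎

## 4 Results

### 4.1 Scaling regimes

**Theorem 1.** Let
$$
\Gamma_0(p)=\varepsilon p^2+\frac{p^2}{p+\varepsilon}.
$$
The following hold for all $N$, all $\varepsilon\ge0$ and all allowed momenta $0<p\le p_0$.

(i) If $p\ge\nu_*^{-2}$, then $c\,\Gamma_0(p)\le\Gamma(p)\le K\,\Gamma_0(p)$.

(ii) If $p\le\nu_*^{-2}$, then $c\,\nu_*p^2\le\Gamma(p)\le K\,\nu_*^{-1/3}p^{4/3}$.

(iii) If $p\ge\nu_*^{-2}$ and $s\ge\Gamma_0(p)$, then
$$
\Sigma(p,s)\asymp\varepsilon p^2+\frac{p^2}{s+\varepsilon}.
$$

*Proof.* We begin with the lower bounds on $\Gamma$. Since $\beta<8$, we can choose $p_0$ and $\delta\in(0,1]$ so that $8(1-Kp_0)\ge\beta+\delta$ in (11). Then $\Sigma(p,s)\ge s$ whenever $s(s+4\varepsilon)\le\delta p^2$. This condition holds for $s=\delta p^2/[5(p+\varepsilon)]$. We also have $\Sigma\ge\varepsilon\omega(p)$ for all $s$.

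By (7), $\Gamma\ge c\,\Gamma_0$ for every $p\le p_0$. When $p\le\nu_*^{-2}$ we have $\Gamma_0\ge\nu_*p^2/2$, which gives the lower bound in (ii).

For the upper bounds, (12) shows that $\Sigma(p,s)\le s$ at $s=\varepsilon p^2+3p$. Likewise, (13) shows this at $s=K'(\nu_*p^2+\nu_*^{-1/3}p^{4/3})$ for a large enough constant $K'$. Hence
$$
\Gamma\le\varepsilon p^2+3p,\qquad\Gamma\le K'\big(\nu_*p^2+\nu_*^{-1/3}p^{4/3}\big). \tag{17}
$$
In the second bound, the term $\nu_*p^2$ is the larger one exactly when $p\ge\nu_*^{-2}$. This proves (ii). For (i), use the first bound when $p\ge\varepsilon$. When $p<\varepsilon$, use the second bound and $\nu_*p^2\le2\Gamma_0$.

For (iii), the condition $s\ge\Gamma_0$ implies $p^2/s\le p+\varepsilon\le3(s+\varepsilon)$. So the lower bound follows from (11). The upper bound follows from (12) if $s\ge\varepsilon$.

If $s<\varepsilon$, then $p^2/(p+\varepsilon)<\varepsilon$ forces $p<2\varepsilon$, and hence $s\ge\Gamma_0\ge\nu_*p^2/3$. So (13) applies. As $p\ge\nu_*^{-2}$, it gives $\Sigma\le K\nu_*p^2$, and $\nu_*\le\varepsilon+2/(s+\varepsilon)$. ∎

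At $\varepsilon=0$, the theorem gives $\Gamma(p)\asymp p$ for every $p\le p_0$. The deterministic inviscid lattice therefore has $z=1$ exactly.

For small $\varepsilon>0$, it gives $\Gamma\asymp p$ for $p\ge\varepsilon$ and $\Gamma\asymp p^2/\varepsilon$ for $\varepsilon^2\le p\le\varepsilon$. Restoring units yields the table of Sec. 1. The effective viscosity in the second range is of order $U^2/(\nu\Lambda^2)$, and it grows as the bare viscosity decreases. For $\varepsilon\ge1$, one recovers the usual EW regime $\Gamma\asymp\varepsilon p^2$ for $p\ge\varepsilon^{-2}$.

At $p=\nu_*^{-2}$, both bounds in (ii) are of order $p^{3/2}$. Below this point they enclose the KPZ law, but they do not establish it.

### 4.2 Correlation function

We now take $p\to0$ with $\varepsilon/p\to0$, which places us deep inside the IB regime. Since $|\partial_tC|\le\|L\mathsf u\|\le3p+\varepsilon p^2$, the functions $\tau\mapsto C(p,\tau/p)$ are uniformly Lipschitz. They therefore converge locally uniformly along subsequences.

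**Theorem 2.** Every such limit $\Phi$ has the following properties.

(i) As $\tau\to0$, $\ \Phi(\tau)=1-\mu\tau^2+o(\tau^2)$ with $4\le\mu\le4+\rho/2$.

(ii) For all $\tau$, $\ |\Phi(\tau)-\cos(\sqrt8\,\tau)|\le4\rho\tau^2$.

(iii) $\Phi(\pi/\sqrt8)\le-1+9\pi^2\rho/32$.

*Proof.* The function $\Phi$ is the characteristic function of a symmetric probability measure $m$. Along the subsequence, $\Sigma(p,\sigma p)/p$ converges to a limit $\tilde\Sigma(\sigma)$. By (11) and (12),
$$
\frac8{\sigma+8/\sigma}\le\tilde\Sigma(\sigma)\le\frac{8+\rho}\sigma,\qquad\text{while}\qquad\int\frac{\sigma^2\varpi^2}{\sigma^2+\varpi^2}\,m(d\varpi)=\frac{\sigma^2\tilde\Sigma}{\sigma+\tilde\Sigma}.
$$
Letting $\sigma\to\infty$ shows that the second moment of $m$ lies in $[8,8+\rho]$. This proves (i).

For the other two statements, we compare the evolution with an ideal sound wave. Set $L^\pm=S\pm A$ and
$$
V^\pm(t)=\cos(\Omega t)\,\mathsf u\mp i\sin(\Omega t)\,\mathsf e .
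$$
By (4), the residual is
$$
\zeta^\pm(t):=L^\pm V^\pm-\partial_tV^\pm=SV^\pm\mp\cos(\Omega t)\,B+i\sin(\Omega t)\,\Theta .
$$
With $j(\vartheta)=(1+7\sin^2\vartheta)^{1/2}$, (5) gives $\|\zeta^\pm(t)\|\le8\varepsilon+\sqrt\rho\,p\,j(\Omega t)$. Duhamel's formula reads
$$
e^{tL^\pm}\mathsf u-V^\pm(t)=\int_0^te^{(t-t')L^\pm}\zeta^\pm(t')\,dt' .
$$
Taking the upper sign and the scalar product with $\mathsf u$,
$$
C(p,t)-\cos\Omega t=\int_0^t\big\langle e^{(t-t')L^-}\mathsf u,\zeta^+(t')\big\rangle\,dt' .
$$
Now insert the formula with the lower sign. The vectors $B$ and $\Theta$ are orthogonal to $\mathsf u$ and $\mathsf e$, so $|\langle V^-(t-t'),\zeta^+(t')\rangle|\le8\varepsilon$. Therefore
$$
|C(p,t)-\cos\Omega t|\le8\varepsilon t+\iint_{t'+t''\le t}\|\zeta^+(t')\|\,\|\zeta^-(t'')\|\,dt'dt'',
$$
where the integration variables are non-negative. In the limit,
$$
|\Phi(\tau)-\cos\sqrt8\,\tau|\le\rho\iint_{\tau'+\tau''\le\tau}j(\sqrt8\,\tau')\,j(\sqrt8\,\tau'')\,d\tau'd\tau'' .
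$$
The bound $j^2\le8$ gives (ii).

At $\tau=\pi/\sqrt8$, the function $j(\sqrt8\,\cdot)$ is symmetric about $\tau/2$. The double integral then equals $\frac12(\int_0^\tau j)^2$. By the Cauchy-Schwarz inequality, this is at most $\frac\tau2\int_0^\tau j^2=\frac94\tau^2$, which gives (iii). ∎

Part (i) bounds the non-universal constant $\mu_0$ in the short-time form $\exp(-\mu_0p^2t^2)$ of Refs. [6,8]. In physical units, for every scheme of the family,
$$
U^2/9\le\mu_0\le U^2/8 .
$$
This statement concerns times of order $1/(Up)$, far beyond the microscopic time.

For equal weights $a_r=1/R$ we have $\rho=1/R$. Part (iii) then shows that $\Phi$ takes negative values as soon as $R\ge3$, since $3\pi^2/32<1$. A negative dip, as reported in Refs. [6,8], is thus an exact feature of these schemes, and their scaling function is not Gaussian. By part (ii), as $R\to\infty$ the scaling function tends to that of a pure sound wave, $\cos(\sqrt2\,Upt/3)$ in physical units.

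### 4.3 Width of the IB regime

Let $c$ and $K$ be the constants of Theorem 1, and fix a threshold $0<\gamma\le c/2$. We define the IB window as the set of allowed momenta $p\le p_0$ for which $\Gamma(p)\ge\gamma p$. By (17), $\Gamma(p)\asymp p$ on this set when $\varepsilon\le1$.

**Corollary 3.** For $0<\varepsilon<\min(1,\gamma/K)$, the IB window contains every allowed momentum in $[\varepsilon,p_0]$, and none below $\gamma\varepsilon/(2K)$. For large $N$ and large $\hat g$, the ratio of its upper edge to its lower edge is therefore of order $\hat g^{1/2}$.

*Proof.* For $p\ge\varepsilon$, Theorem 1 gives $\Gamma\ge cp/2$. For $\varepsilon^2\le p\le\varepsilon$, it gives $\Gamma/p\le2Kp/\varepsilon$. For $p\le\varepsilon^2$, it gives $\Gamma/p\le K(\varepsilon p)^{1/3}\le K\varepsilon<\gamma$. ∎

The KPZ prediction is $\Gamma\asymp p^{3/2}$, with an amplitude that does not depend on $\varepsilon$ in our units. However, for $\varepsilon^2\le p\le p_0$,
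$$
\frac{\Gamma(p)}{p^{3/2}}\ge\frac c2\,\min\Big(\frac1{\sqrt p},\frac{\sqrt p}{\varepsilon}\Big),
$$
which is large throughout $\varepsilon^2\ll p\ll1$. KPZ scaling is thus excluded over a range of momenta whose ratio is of order $\hat g$. On a logarithmic scale, the upper half of this range is ballistic and the lower half is diffusive.

The roughly linear growth found in Ref. [8] was obtained with a different cutoff, from a fit of local slopes over less than a decade in $\hat g$. Our theorems do not apply to those flow equations. On the lattice, they show that the asymptotic law for the $z=1$ window is $\hat g^{1/2}$, and that this window does not adjoin the KPZ regime.

## 5 Conclusion

We have determined the relaxation rate of the lattice KPZ–Burgers equation up to constant factors, for all momenta $\nu_*^{-2}\le p\le p_0$ and all values of the coupling. This proves the exponent $z=1$ and fixes the extent of the IB regime. It also reveals a diffusive regime, with viscosity of order $\hat g\nu$, between the IB regime and the infrared. Both regimes come from the energy, which is part of the velocity current and relaxes only at the rate $\nu\Lambda^2$.

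Three questions are not settled here. First, below $\Lambda/\hat g$ we obtain bounds and not the exponent $3/2$. Second, at fixed $R$ we do not prove that the scaling function is unique, and our proof of the negative dip does not cover the nearest-neighbour scheme. Third, the estimate $\|\Theta\|=O(p)$ relies on the finite range of the interaction, so the sharp Galerkin truncation requires a further argument.

## References

[1] D. Forster, D. R. Nelson and M. J. Stephen, Phys. Rev. A **16**, 732 (1977).

[2] M. Kardar, G. Parisi and Y.-C. Zhang, Phys. Rev. Lett. **56**, 889 (1986).

[3] A. J. Majda and I. Timofeyev, Proc. Natl. Acad. Sci. USA **97**, 12413 (2000); Milan J. Math. **70**, 39 (2002).

[4] C. Cartes, E. Tirapegui, R. Pandit and M. Brachet, Phil. Trans. R. Soc. A **380**, 20210090 (2022).

[5] E. Rodríguez-Fernández, S. N. Santalla, M. Castro and R. Cuerno, Phys. Rev. E **106**, 024802 (2022).

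[6] C. Fontaine, F. Vercesi, M. Brachet and L. Canet, Phys. Rev. Lett. **131**, 247101 (2023).

[7] L. Gosteva, M. Tarpin, N. Wschebor and L. Canet, Phys. Rev. E **110**, 054118 (2024).

[8] L. Gosteva, N. Wschebor and L. Canet, *Unveiling the different scaling regimes of the one-dimensional Kardar-Parisi-Zhang–Burgers equation using the functional renormalisation group*, arXiv:2506.03937.

[9] L. Gosteva, D. Roy, N. Wschebor and L. Canet, arXiv:2605.23364; L. Gosteva, N. Wschebor and L. Canet, arXiv:2607.15784.

[10] T. Sasamoto and H. Spohn, J. Stat. Phys. **137**, 917 (2009).

[11] C. Landim, J. Quastel, M. Salmhofer and H.-T. Yau, Commun. Math. Phys. **244**, 455 (2004).

[12] T. Komorowski, C. Landim and S. Olla, *Fluctuations in Markov Processes*, Springer (2012).

[13] P. Mazur, Physica **43**, 533 (1969).

[14] T. Prosen, Phys. Rev. E **89**, 012142 (2014).

[15] S. Grozdanov, A. Lucas and N. Poovuttikul, arXiv:1810.10016; A. J. Friedman, S. Gopalakrishnan and R. Vasseur, arXiv:1912.08826.

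[16] N. J. Zabusky and M. D. Kruskal, Phys. Rev. Lett. **15**, 240 (1965); C.-H. Lam and F. G. Shin, Phys. Rev. E **58**, 5592 (1998).
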